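\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{example}[lemma]{EXAMPLE}

\newcommand{\real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\title{Evans' and Choquet's theorems\\ without the triangle property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

In Newtonian potential theory, every compact set of capacity zero carries a measure whose potential is infinite on that set (G.C.\,Evans \cite{evans}). Every $G_\delta$-set $P$ of capacity zero is the set of infinities of a potential (J.\,Deny \cite{deny}), and the measure can be placed on $P$ (G.\,Choquet \cite{choquet}).

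W.\,Hansen and I.\,Netuka \cite{HN} extended these theorems to kernels $G$ with the \emph{local triangle property}, that is, kernels which locally satisfy
\[
 \min\{G(x,z),G(y,z)\}\le C\,G(x,y).
\]
Such a kernel is locally comparable to a negative power of a metric. Their proof uses this to sweep measures onto closed sets and to obtain a continuity principle.

We show that the theorems of Evans and Choquet hold for \emph{all} kernels which are infinite precisely on the diagonal, bounded away from the pole, and locally comparable to a continuous symmetric kernel. No triangle property, maximum principle, continuity principle or positive definiteness is needed, provided that capacity is defined by energy. We then give a necessary and sufficient condition on the kernel for the theorems to hold with the capacity $c^\ast$ used in \cite{HN}. The main results of \cite{HN} are a special case.

\medskip\noindent
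{\bfseries ASSUMPTION.} {\sl Except in Section \ref{appendix}, $X$ is a second countable locally compact space and $G\colon X\times X\to[0,\infty]$ is a Borel function with two properties:
\begin{itemize}
\item[\rm(1)] For each $x\in X$, $G(x,x)=\infty$, and $G(x,\cdot)$ is bounded on the complement of any neighborhood of $x$.
\item[\rm(2)] Each point has a neighborhood $U$ such that $C^{-1}H\le G\le CH$ on $U\times U$ for some $C\ge1$ and some continuous symmetric $H\colon U\times U\to[0,\infty]$.
\end{itemize}}

The kernels of \cite{HN} satisfy (1), and they satisfy (2) with $H=d^{-\gamma}$, where $\gamma>0$ and $d$ is a metric for the topology of $U$ (see \cite[Section 1]{HN}). Our assumption also admits every kernel $g\circ d$, where $d$ is a metric for $X$ and $g\colon[0,\infty)\to[0,\infty]$ is continuous, bounded at infinity and infinite precisely at $0$. The function $g$ need not be doubling, or even monotone.

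For $A\subset X$, we write $\M(A)$ for the set of finite positive Borel measures on $X$ carried by a Borel subset of $A$, and $\M_\eta(A)$ for those of total mass $\|\mu\|\le\eta$. The potential and the energy of $\mu\in\M(X)$ are
\[
 G\mu(x):=\int G(x,y)\,d\mu(y),\qquad I(\mu):=\int G\mu\,d\mu .
\]
Property (1) shows that
\begin{equation}\label{finite}
 G\mu(x)<\infty\quad\text{if $\mu$ vanishes on a neighborhood of $x$.}
\end{equation}
We shall use the inner and outer energy capacities and the capacity of \cite{HN}:
\begin{align*}
 \capa(A)&:=\sup\{2\|\mu\|-I(\mu)\colon \mu\in\M(A)\},\\
 \capa^\ast(A)&:=\inf\{\capa(V)\colon V\text{ open},\ A\subset V\},\\
 c^\ast(A)&:=\inf\{\|\mu\|\colon \mu\in\M(X),\ G\mu\ge1\text{ on }A\}.
\end{align*}
Thus $\capa(A)=0$ means that no compact subset of $A$ carries a measure $\mu\ne0$ of finite energy. Scaling and summing measures shows that $c^\ast(A)=0$ means that $G\mu=\infty$ on $A$ for some $\mu\in\M(X)$.

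Here are our versions of the theorems of Evans and Choquet. The first one applies, in particular, to every Borel set of capacity zero.

\begin{theorem}\label{evans}
Let $P$ be an analytic set in $X$ with $\capa(P)=0$, let $P_0$ be a countable dense subset of $P$, and let $D$ be a $G_\delta$-set containing $P$. Then there exists $\mu\in\M(P_0)$ such that
\[
 P\subset\{G\mu=\infty\}\subset D .
\]
\end{theorem}

\begin{theorem}\label{choquet}
For every $P\subset X$, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $P$ is a $G_\delta$-set and $\capa(P)=0$.
\item[\rm(ii)] For every relatively closed $Q\subset P$, in particular for $Q=P$, there exists $\mu\in\M(Q)$ with $\{G\mu=\infty\}=Q$.
\item[\rm(iii)] For every relatively closed $Q\subset P$ and every countable dense $Q_0\subset Q$, there exists $\mu\in\M(Q_0)$ with $\{G\mu=\infty\}=Q$.
\end{itemize}
\end{theorem}

The next result identifies the kernels for which $\capa$ may be replaced by $c^\ast$. It shows that Choquet's theorem in the form of \cite[Theorem 1.3]{HN} is equivalent to Evans' theorem for compact sets.

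\begin{theorem}\label{kernels}
The following properties of $G$ are equivalent:
\begin{itemize}
\item[\rm(a)] Whenever $P_0$ is a countable dense subset of a set $P\subset X$, there exists $\mu\in\M(P_0)$ with $\{G\mu=\infty\}=P$ if and only if $P$ is a $G_\delta$-set and $c^\ast(P)=0$.
\item[\rm(b)] Every compact $K$ with $c^\ast(K)=0$ carries a finite measure $\mu$ such that $G\mu=\infty$ on $K$.
\item[\rm(c)] Every compact $K$ with $c^\ast(K)=0$ satisfies $\capa(K)=0$.
\item[\rm(d)] Every compact $K$ with $\capa(K)>0$ carries a finite measure $\lambda\ne0$ such that $G\lambda$ is bounded on a neighborhood of $\supp\lambda$.
\end{itemize}
If they hold, then, for every set $P$ with $c^\ast(P)=0$ and every countable dense $P_0\subset P$, there exists $\mu\in\M(P_0)$ with $G\mu=\infty$ on $P$.
\end{theorem}

Recall that $G$ satisfies the \emph{continuity principle} if the potential of a measure with compact support is finite and continuous on $X$ as soon as its restriction to the support is finite and continuous.

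\begin{corollary}\label{cases}
Properties {\rm(a)--(d)} hold in each of the following cases:
\begin{itemize}
\item[\rm(A)] $G$ is locally comparable to $d^{-\gamma}$, as in {\rm\cite{HN}}.
\item[\rm(B)] $G$ is continuous and satisfies the continuity principle.
\item[\rm(C)] $X=\real^N$ and $G(x,y)=g(|x-y|)$, where $g\colon[0,\infty)\to[0,\infty]$ is continuous, decreasing, and infinite precisely at $0$.
\end{itemize}
\end{corollary}

In case (C), the local triangle property would require $g(r)\le Cg(2r)$ for small $r$. This can fail even if $r^{-1}\le g(r)\le r^{-2}$ on $(0,1)$.

The main step towards these results is a capacitability theorem.

\begin{theorem}\label{capacitable}
Let $X$ be compact and let $G$ be continuous, symmetric and strictly positive. Then $\capa^\ast(E_n)\uparrow\capa^\ast(E)$ for arbitrary sets $E_n\uparrow E$, and $\capa^\ast(P)=\capa(P)$ for every analytic set $P$.
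\end{theorem}

\begin{remarks}
1. For compact sets of capacity zero, Evans' theorem is well known for general continuous kernels. It follows from the theory of the transfinite diameter (cf.\ \cite{ninomiya}) or from the minimax theorem (cf.\ \cite{fuglede-minimax}). T.\,Sj\"odin \cite{sjodin} described the sets $\{G\mu=\infty\}$ for several classes of kernels on homogeneous spaces. The earlier capacitability theorems known to us impose further potential-theoretic conditions on the kernel; see \cite{kishi-cap} and, for consistent kernels, \cite{fuglede-acta,fuglede-sweep}.

2. Properties (a)--(d) can fail, so the use of $\capa$ in Theorems \ref{evans} and \ref{choquet} is essential. On $\real^2$, let $G(x,y):=k(x-y)$, where
\[
 k(z):=|z|^{-1/2}+|z_2|\,|z|^{-5/2},\qquad k(0):=\infty,
\]
and let $K:=[0,1]\times\{0\}$. Length measure on $K$ has finite energy, so $\capa(K)>0$. For $0<t\le1$, length measure on $[-1,2]\times\{t\}$ has mass $3$, and its potential on $K$ is at least $2t\cdot t\,(2t^2)^{-5/4}=2^{-1/4}t^{-1/2}$. Hence $c^\ast(K)=0$.

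Replacing these measures by Riemann sums, we even get a discrete $\mu\in\M(\real^2)$ with $G\mu=\infty$ on $K$. The set $P:=\{G\mu=\infty\}$ carries $\mu$, although $\capa(P)>0$. This is why subsets $Q$ appear in Theorem \ref{choquet}.

3. Symmetry cannot be omitted from (2), but it can be replaced by the continuity principle for $G$ and its adjoint. Both facts are proved in Section \ref{appendix}.
\end{remarks}

\section{Case of a continuous symmetric kernel on a compact space}\label{special}

In this section $X$ is compact, $d$ is a metric for $X$, and $G$ is continuous, symmetric and strictly positive. After multiplication by a constant we have $G\ge1$.

Convergence of measures means weak$^\ast$ convergence, unless stated otherwise. Since $G$ is the increasing limit of the continuous real functions $\min\{G,m\}$, the mappings $(x,\mu)\mapsto G\mu(x)$ and $(\mu,\nu)\mapsto\int G\mu\,d\nu$ are lower semicontinuous for measures of bounded mass. If $A$ and $B$ are disjoint compact sets, then $G$ is finite and uniformly continuous on $A\times B$. So $\{G\tau|_A\colon\tau\in\M_\eta(B)\}$ is totally bounded in the supremum norm, and $\tau_n\to\tau$ in $\M(B)$ implies that $G\tau_n\to G\tau$ uniformly on $A$.

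Let $\Phi(\mu):=2\|\mu\|-I(\mu)\in[-\infty,\infty)$. Then
\begin{equation}\label{phi}
 \Phi(\sigma+\tau)=\Phi(\sigma)+\Phi(\tau)-2\int G\tau\,d\sigma\le\Phi(\sigma)+2\|\tau\| .
\end{equation}
In particular,
\begin{equation}\label{inner}
 \capa(B_n)\uparrow\capa(B)\quad\text{for Borel sets }B_n\uparrow B .
\end{equation}
Since $I(\mu)\ge\|\mu\|^2$, we have $0\le\capa\le1$, and only measures of mass at most $2$ matter in the definition of $\capa$. Maximizing $t\mapsto\Phi(t\mu)$ gives
\begin{equation}\label{quotient}
 \|\mu\|^2\le\capa(A)\,I(\mu)\quad\text{if $\mu\in\M(A)$ and $I(\mu)<\infty$.}
\end{equation}

For an open set $V$, we define $f_V\colon V\to[0,\infty)$ by $f_V:=1/d(\cdot,X\setminus V)$ if $V\ne X$, and $f_X:=0$. This function is continuous, and the sets $\{f_V\le t\}$ are compact.

\subsection{Proof of Theorem \ref{capacitable}}

We do not have strong subadditivity at our disposal. Instead, we approximate a set by open sets uniformly with respect to all sets which may be added to it. For a Borel set $E$ and an open set $W\supset E$, let
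\begin{align*}
 \Delta(E,W)&:=\sup\{\capa(W\cup T)-\capa(E\cup T)\colon T\subset X\text{ Borel}\},\\
 \beta(E)&:=\inf\{\Delta(E,W)\colon W\text{ open},\ E\subset W\}.
\end{align*}
We shall prove that $\beta$ vanishes on $G_\delta$-sets.

\begin{lemma}\label{compact}
If $K$ is compact, then $\beta(K)=0$.
\end{lemma}

\begin{proof}
Suppose that $\beta(K)>t>0$. Then $K\ne\emptyset$; let $h:=d(\cdot,K)$. There are Borel sets $T_n$ and $\mu_n\in\M_2(\{h<1/n\}\cup T_n)$ such that
\[
 \Phi(\mu_n)>\capa(K\cup T_n)+t .
\]
In particular, $I(\mu_n)\le4$. Along a subsequence, $\mu_n\to\mu$ with $I(\mu)\le4$. We fix $r>0$ such that $\mu(\{h=r\})=0$ and $\mu(\{0<h\le r\})<t/2$. Then
\[
 \alpha_n:=1_{\{h\le r\}}\mu_n\to\alpha:=1_{\{h\le r\}}\mu,\qquad
 \tau_n:=\mu_n-\alpha_n\to\tau:=\mu-\alpha .
\]
Let $\sigma:=1_K\mu$. If $n>1/r$, then $\sigma+\tau_n\in\M(K\cup T_n)$, and hence
\[
 t<\Phi(\alpha_n+\tau_n)-\Phi(\sigma+\tau_n)
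 =\Phi(\alpha_n)-2\int G\tau_n\,d\alpha_n-\Phi(\sigma)+2\int G\tau_n\,d\sigma ,
\]
where all terms are finite. We have $G\tau_n\to G\tau$ uniformly on $K$. Lower semicontinuity and (\ref{phi}) now lead to the contradiction
\[
 t\le\Phi(\alpha)-\Phi(\sigma)-2\int G\tau\,d(\alpha-\sigma)\le2\|\alpha-\sigma\|<t .\qedhere
\]
\end{proof}

The next lemma says that, seen from a distance and up to a small error, there are only finitely many types of sets.

\begin{lemma}\label{types}
Let $A,B$ be disjoint compact sets and $\ve>0$. There is a mapping $\theta$ from the family of Borel subsets of $A$ into a finite set such that $\theta(S)=\theta(S')$ implies
\[
 |\capa(S\cup T)-\capa(S'\cup T)|\le\ve\quad\text{for all Borel sets }T\subset B .
\]
\end{lemma}

\begin{proof}
For Borel sets $S\subset A$ and $\tau\in\M_2(B)$, let
\[
 \psi(S,\tau):=\sup\Bigl\{\Phi(\sigma)-2\int G\tau\,d\sigma\colon\sigma\in\M_2(S)\Bigr\}\in[0,1].
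\]
By (\ref{phi}), $\capa(S\cup T)=\sup\{\Phi(\tau)+\psi(S,\tau)\colon\tau\in\M_2(T)\}$.

Let $\eta:=\ve/9$. There are $\tau_1,\dots,\tau_m\in\M_2(B)$ such that every $\tau\in\M_2(B)$ satisfies $|G\tau-G\tau_l|\le\eta$ on $A$ for some $l$. For this $l$, we have $|\psi(S,\tau)-\psi(S,\tau_l)|\le4\eta$ for all $S$. Let $\theta(S)$ be the $m$-tuple of the integer parts of $\psi(S,\tau_l)/\eta$, $1\le l\le m$. If $\theta(S)=\theta(S')$, then $|\psi(S,\tau)-\psi(S',\tau)|\le9\eta$ for every $\tau\in\M_2(B)$, and the assertion follows.
\end{proof}

We combine this with the familiar device of discarding the lightest of many disjoint families of layers (as in De Giorgi's slicing argument).

\begin{lemma}\label{key}
Let $E$ be a Borel subset of an open set $V$. Then
\[
 \beta(E)\le s:=\sup\{\beta(E\cap K)\colon K\subset V\text{ compact}\}.
\]
\end{lemma}

\begin{proof}
a) \emph{Layers.} Fix $\ve>0$ and an integer $p\ge2$ with $2/p\le\ve$. For $0\le i<p$ and $j\in\nat=\{1,2,\dots\}$, let
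\[
 A_{ij}:=\{i+(j-2)p+1\le f_V\le i+(j-1)p\},\qquad
 \Gamma_i:=V\setminus\bigcup\nolimits_{j}A_{ij}.
\]
The set $\Gamma_i$ is the union of the sets $\{m<f_V<m+1\}$ with $m\equiv i$ modulo $p$. So $\Gamma_0,\dots,\Gamma_{p-1}$ are open and pairwise disjoint. For fixed $i$, the sets $A_{ij}$ are compact, pairwise disjoint, and relatively open in $X\setminus\Gamma_i$. Hence $B_{ij}:=X\setminus(\Gamma_i\cup A_{ij})$ is compact. Let $\theta_{ij}$ be the mapping which Lemma \ref{types} provides for $A_{ij}$, $B_{ij}$ and $2^{-j}\ve$.

b) \emph{Choice of a neighborhood.} For open sets $W\supset E$, let
\[
 \Theta_{ij}(W):=\bigl\{\bigl(\theta_{ij}(A_{ij}\cap(W\cup T)),\ \theta_{ij}(A_{ij}\cap(E\cup T))\bigr)\colon T\subset X\text{ Borel}\bigr\}.
\]
The mapping $\Theta_{ij}$ takes only finitely many values. Therefore there is an open set $W_{ij}\supset E$ with the following property:
\begin{equation}\label{cofinal}
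 \begin{gathered}
 \text{every open neighborhood of $E$ contains}\\
 \text{an open set $W'\supset E$ with $\Theta_{ij}(W')=\Theta_{ij}(W_{ij})$.}
 \end{gathered}
\end{equation}
Otherwise each value would be omitted inside some open neighborhood of $E$, and $\Theta_{ij}$ could take no value at the intersection of these finitely many neighborhoods.

The sets $A_{ij}$ form a locally finite family in $V$. So
\[
 W:=V\setminus\bigcup\nolimits_{i,j}(A_{ij}\setminus W_{ij})
\]
is open, and it contains $E$. It suffices to show that $\Delta(E,W)\le s+7\ve$.

c) \emph{Reduction to finitely many layers.} Let $T$ be a Borel set and $\mu\in\M_2(W\cup T)$. We fix $i$ with $\mu(\Gamma_i)\le2/p\le\ve$ and omit the index $i$ from now on. We choose $n$ such that $\mu(\bigcup_{j>n}A_j)\le\ve$ and define
\[
 K:=A_1\cup\dots\cup A_n,\quad T_0:=T\setminus V,\quad
 S:=T_0\cup\bigcup\nolimits_{j\le n}\bigl(A_j\cap(W_j\cup T)\bigr).
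\]
Since $W\subset V$ and $W\cap A_j\subset W_j$, we have $\mu(X\setminus S)\le2\ve$. By (\ref{phi}),
\begin{equation}\label{cut}
 \Phi(\mu)\le\capa(S)+4\ve .
\end{equation}

d) \emph{Exchange of the layers.} Let $U\supset E\cap K$ be open with $\Delta(E\cap K,U)\le s+\ve$, and let $1\le j\le n$. By (\ref{cofinal}), there is an open set $W_j'$ such that $E\subset W_j'\subset U\cup(X\setminus K)$ and $\Theta_j(W_j')=\Theta_j(W_j)$. Hence there is a Borel set $T_j$, which we may take inside $A_j$, such that
\begin{align*}
 \theta_j(A_j\cap(W_j'\cup T_j))&=\theta_j(A_j\cap(W_j\cup T)),\\
 \theta_j(A_j\cap(E\cup T_j))&=\theta_j(A_j\cap(E\cup T)).
\end{align*}
Let $T':=T_0\cup T_1\cup\dots\cup T_n$. If the part in $A_j$ of a Borel subset of $X\setminus\Gamma$ is replaced by a set with the same value of $\theta_j$, the capacity changes by at most $2^{-j}\ve$. Doing this successively for $j=1,\dots,n$ yields the first and the fourth of the inequalities
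\begin{align*}
 \capa(S)&\le\capa\Bigl(T_0\cup\bigcup\nolimits_{j\le n}\bigl(A_j\cap(W_j'\cup T_j)\bigr)\Bigr)+\ve\\
 &\le\capa(U\cup T')+\ve\\
 &\le\capa((E\cap K)\cup T')+s+2\ve\\
 &\le\capa\Bigl(T_0\cup\bigcup\nolimits_{j\le n}\bigl(A_j\cap(E\cup T)\bigr)\Bigr)+s+3\ve\\
 &\le\capa(E\cup T)+s+3\ve .
\end{align*}
Together with (\ref{cut}), this gives $\Delta(E,W)\le s+7\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{capacitable}]
a) Let $P=\bigcap_nV_n$ with open sets $V_n$. We claim that $\beta(P)=0$. Suppose that $\beta(P)>t>0$. Starting from $K_0:=X$ and applying Lemma \ref{key} to $P\cap K_{n-1}$ and $V_n$, we obtain compact sets $K_n\subset K_{n-1}\cap V_n$ with $\beta(P\cap K_n)>t$. Their intersection $K$ is contained in $P$. By Lemma \ref{compact}, there is an open set $W\supset K$ with $\Delta(K,W)<t$. For large $n$, we have $K\subset P\cap K_n\subset W$, and hence
\[
 \beta(P\cap K_n)\le\Delta(P\cap K_n,W)\le\Delta(K,W)<t .
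\]
This contradiction proves the claim.

b) Let $E_n\uparrow E$ and $\ve>0$. There are $G_\delta$-sets $D_n\supset E_n$ with $\capa(D_n)\le\capa^\ast(E_n)$. The $G_\delta$-sets $P_n:=\bigcap_{m\ge n}D_m$ increase, and $E_n\subset P_n\subset D_n$. By a), there are open sets $W_n\supset P_n$ with $\Delta(P_n,W_n)\le2^{-n}\ve$. Replacing $W_1,\dots,W_n$ by $P_1,\dots,P_n$, one at a time, we get
\[
 \capa(W_1\cup\dots\cup W_n)\le\capa(P_n)+\ve\le\capa^\ast(E_n)+\ve .
\]
By (\ref{inner}), $\capa^\ast(E)\le\capa(\bigcup_nW_n)\le\sup_n\capa^\ast(E_n)+\ve$.

c) Thus $\capa^\ast$ is finite, increasing, outer regular, and continuous along increasing sequences. By Choquet's capacitability theorem \cite[Theorem 30.13]{kechris}, the value of such a set function at an analytic set is the supremum of its values at the compact subsets. For compact sets $\capa^\ast=\capa$, by Lemma \ref{compact} (take $T=\emptyset$). This completes the proof.
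\end{proof}

\subsection{Measures on $K_\sigma$-sets}

The first two lemmas are known (cf.\ \cite{fuglede-minimax}). We include their proofs, which do not use symmetry.

\begin{lemma}\label{minimax}
Let $K,L$ be nonempty compact sets and $t>0$. Suppose that no probability measure $\mu$ on $L$ satisfies $G\mu>t$ on $K$. Then there is a probability measure $\lambda$ on $K$ such that $\int G(x,y)\,d\lambda(x)\le t$ for all $y\in L$.
\end{lemma}

\begin{proof}
Let $G_m:=\min\{G,m\}$, and let $\lambda$ and $\mu$ range over the probability measures on $K$ and $L$, respectively. By the minimax theorem for continuous bilinear functions on compact convex sets \cite{sion},
\[
 \min_\lambda\max_\mu\int G_m\mu\,d\lambda=\max_\mu\min_\lambda\int G_m\mu\,d\lambda\le t .
\]
So the compact sets $\{\lambda\colon\int G_m(x,\cdot)\,d\lambda(x)\le t\text{ on }L\}$ are nonempty. They decrease with $m$, and any $\lambda$ in their intersection has the required property.
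\end{proof}

\begin{lemma}\label{classical}
Let $\eta>0$.
\begin{itemize}
\item[\rm(a)] If $K$ is compact and $\capa(K)<\eta$, there exists $\mu\in\M_\eta(K)$ with $G\mu>1$ on $K$.
\item[\rm(b)] If $Z$ is a $K_\sigma$-set and $\capa(Z)=0$, there exists $\rho\in\M_\eta(Z)$ with $G\rho=\infty$ on $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, Lemma \ref{minimax} with $L=K$ yields a probability measure on $K$ of energy at most $1/\eta$, contradicting (\ref{quotient}). For (b), we take compact sets $K_n\uparrow Z$ and add the measures which (a) provides for $K_n$ and $2^{-n}\eta$.
\end{proof}

We need (a) for $K_\sigma$-sets. A weak$^\ast$ limit would not do, since it may put mass outside the set. We use Ekeland's variational principle \cite{ekeland} instead: \emph{if $F\not\equiv-\infty$ is upper semicontinuous and bounded above on a complete metric space $(M,\varrho)$ and $\kappa>0$, there is $u\in M$ such that $F(u)$ is finite and $F(v)\le F(u)+\kappa\varrho(u,v)$ for all $v\in M$.}

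\begin{lemma}\label{ekeland}
Let $S$ be a $K_\sigma$-set and $\capa(S)<a$. There exists $\mu\in\M_a(S)$ such that $G\mu>1$ on $S$.
\end{lemma}

\begin{proof}
With the total variation distance, $\M(S)$ is complete and $\Phi$ is upper semicontinuous. Given $0<\eta<1/2$, there is therefore $\lambda\in\M(S)$ with $I(\lambda)<\infty$ and
\begin{equation}\label{almost}
 \Phi(\nu)\le\Phi(\lambda)+2\eta\|\nu-\lambda\|\quad\text{for all }\nu\in\M(S).
\end{equation}
Taking $\nu=(1-t)\lambda$, dividing by $t$ and letting $t\downarrow0$, we obtain $I(\lambda)\le(1+\eta)\|\lambda\|$. By (\ref{quotient}), $\|\lambda\|\le(1+\eta)\capa(S)$.

The set $Z:=S\cap\{G\lambda\le1-2\eta\}$ is a $K_\sigma$-set. If $\sigma\in\M(Z)$ has finite energy, then, by (\ref{phi}),
\[
 \Phi(\lambda+t\sigma)-\Phi(\lambda)\ge4\eta t\|\sigma\|-t^2I(\sigma),\qquad t>0 .
\]
For small $t$ this contradicts (\ref{almost}), unless $\sigma=0$. So $\capa(Z)=0$. With $\rho$ from Lemma \ref{classical}(b), the measure $\mu:=(1-2\eta)^{-1}\lambda+\rho$ satisfies $G\mu>1$ on $S$. If $\eta$ is small enough, then $\|\mu\|\le a$.
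\end{proof}

\begin{lemma}\label{carried}
Let $\capa^\ast(P)=0$ and $\ve>0$. There exists $\mu\in\M_\ve(\ov P)$ such that the open set $\{G\mu>2\}$ contains $P$ and carries $\mu$.
\end{lemma}

\begin{proof}
Choose an open set $V\supset P$ with $\capa(V)<\ve/2$, apply Lemma \ref{ekeland} to $S:=\ov P\cap V$ and $a:=\ve/2$, and double the measure.
\end{proof}

\subsection{Proof of Theorem \ref{evans}}\label{final}

In this subsection we follow the scheme of \cite{choquet} and \cite[Lemmas 2.6 and 2.7]{HN}. Symmetry enters only through Theorem \ref{capacitable} and Lemma \ref{carried}.

Let $P_0$ be a countable dense subset of $P$, let $L\subset\ov P$ be compact, and let $\sigma\in\M(L)$. Cutting $L$ into small Borel sets and moving their masses to nearby points of $P_0$, we obtain finitely supported measures $\sigma_n\in\M(P_0)$ such that $\|\sigma_n\|=\|\sigma\|$, $\sigma_n\to\sigma$, and $\supp\sigma_n$ lies within distance $1/n$ of $L$. We call $(\sigma_n)$ an \emph{approximating sequence} for $\sigma$. If $K$ is compact, $\varphi$ is a continuous real function on $K$ and $\tau\in\M(X)$, then
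\begin{equation}\label{approx}
 G(\tau+\sigma)>\varphi\text{ on }K\quad\Longrightarrow\quad
 G(\tau+\sigma_n)>\varphi\text{ on $K$ for all large $n$.}
\end{equation}
This follows from the compactness of $K$ and the lower semicontinuity of $(x,\mu)\mapsto G\mu(x)$.

\begin{lemma}\label{discrete}
Let $\mu\in\M(\ov P)$ be such that $W:=\{G\mu>2\}$ contains $P$ and carries $\mu$. There exists $\nu\in\M(P_0)$ with $\|\nu\|=\|\mu\|$, $G\nu>1$ on $P$, and $G\nu<\infty$ on $X\setminus P_0$.
\end{lemma}

\begin{proof}
For $k\in\nat$, let $\mu_k$ be the restriction of $\mu$ to $\{k-1\le f_W<k\}$, and let
\[
 L_k:=\ov P\cap\{k-1\le f_W\le k\},\qquad N_k:=\{k-2\le f_W\le k+1\}.
\]
Then $\mu=\sum_k\mu_k$, $\mu_k\in\M(L_k)$, and $N_k$ is a compact neighborhood of $L_k$ in $W$. We construct finitely supported $\nu_k\in\M(P_0\cap N_k)$ with $\|\nu_k\|=\|\mu_k\|$ such that, with $\rho_k:=\sum_{j\le k}\nu_j+\sum_{j>k}\mu_j$,
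\begin{equation}\label{induction}
 |G\nu_k-G\mu_k|\le2^{-k}\text{ on }X\setminus N_k,\qquad G\rho_k>1+2^{-k}\text{ on }W .
\end{equation}

The second inequality holds for $\rho_0=\mu$. Suppose that it holds for $\rho_{k-1}$. Let $\tau:=\rho_{k-1}-\mu_k$, and let $(\sigma_n)$ be an approximating sequence for $\mu_k$. If $n$ is large, then $\nu_k:=\sigma_n$ is carried by $N_k$ and satisfies the first inequality in (\ref{induction}). By (\ref{approx}), we may also assume that $G(\tau+\nu_k)>1+2^{-k}$ on $N_k$. On $W\setminus N_k$, we have $G(\tau+\nu_k)\ge G\rho_{k-1}-2^{-k}>1+2^{-k}$. This completes the induction.

Let $\nu:=\sum_k\nu_k$. Outside $W$ we have $G\nu\le G\mu+1\le3$. Now let $x\in W$. There are $k$ and a neighborhood of $x$ which meets no $N_j$ with $j>k$. Hence $G\nu(x)\ge G\rho_k(x)-2^{-k}>1$. If, moreover, $x\notin P_0$, then $\nu$ vanishes near $x$, and $G\nu(x)<\infty$.
\end{proof}

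\begin{proof}[Proof of Theorem \ref{evans} in the present case]
By Theorem \ref{capacitable}, $\capa^\ast(P)=0$. Let $U\supset P$ be open and $\ve>0$. We first find $\nu\in\M_\ve(P_0)$ such that
\begin{equation}\label{step}
 G\nu>1\text{ on }P,\qquad G\nu\le\ve\text{ on }X\setminus U,\qquad G\nu<\infty\text{ on }X\setminus P_0 .
\end{equation}
The open sets $U_k:=\{k-2<f_U<k\}$, $k\in\nat$, form a locally finite covering of $U$, and $G$ is bounded on $(X\setminus U)\times U_k$ by some $M_k\ge1$. We apply Lemmas \ref{carried} and \ref{discrete} to $P\cap U_k$ and its dense subset $P_0\cap U_k$. This gives $\nu_k\in\M(P_0\cap U_k)$ with $\|\nu_k\|\le2^{-k}\ve/M_k$, $G\nu_k>1$ on $P\cap U_k$, and $G\nu_k<\infty$ on $X\setminus P_0$. The sum $\nu:=\sum_k\nu_k$ has the first two properties in (\ref{step}). Its potential is finite on $U\setminus P_0$ by local finiteness and (\ref{finite}).

Now let $(D_m)$ be a sequence of open sets decreasing to $D$. Let $\mu_m$ be the measure just obtained for $U=D_m$ and $\ve=2^{-m}$, and let $\mu:=\sum_m\mu_m\in\M_1(P_0)$. Then $G\mu=\infty$ on $P$. If $x\notin D$, then all $G\mu_m(x)$ are finite, and $G\mu_m(x)\le2^{-m}$ for large $m$. So $G\mu(x)<\infty$.
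\end{proof}

\section{The general case}\label{general}

By (1) and (2), there is a countable, locally finite covering of $X$ by open sets $V_n$ with compact closures $Y_n$ such that
\[
 C_n^{-1}H_n\le G\le C_nH_n\quad\text{on }Y_n\times Y_n,
\]
where $H_n\ge1$ is continuous, symmetric, and infinite precisely on the diagonal. So Section \ref{special} applies to $Y_n$ and $H_n$.

Let $\mu\in\M(X)$. By (\ref{finite}), the sets $\{G\mu<\infty\}$ and $\{H_n(1_{V_n}\mu)<\infty\}$ have the same intersection with $V_n$, and this intersection is a $K_\sigma$-set. Therefore
\begin{equation}\label{gdelta}
 \{G\mu=\infty\}\text{ is a $G_\delta$-set.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{evans}]
The analytic set $P\cap V_n$ has capacity zero with respect to $H_n$. By Section \ref{special}, there are $\mu_n\in\M(P_0\cap V_n)$ with $\|\mu_n\|\le2^{-n}$ and
\[
 P\cap V_n\subset\{x\in Y_n\colon G\mu_n(x)=\infty\}\subset D .
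\]
By (\ref{finite}), $G\mu_n<\infty$ outside $Y_n$. Let $\mu:=\sum_n\mu_n$. Then $G\mu=\infty$ on $P$. If $x\notin D$, then all $G\mu_n(x)$ are finite, and some neighborhood of $x$ meets only finitely many $V_n$. Hence $G\mu(x)<\infty$, again by (\ref{finite}).
\end{proof}

The converse implications rest on the following observation, which holds for every Borel kernel.

\begin{lemma}\label{converse}
Let $A\subset X$. If every compact $L\subset A$ carries a finite measure whose potential is infinite on $L$, then $\capa(A)=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in\M(A)$, $\lambda\ne0$, has finite energy. Then $u:=\int G(x,\cdot)\,d\lambda(x)$ is finite $\lambda$-a.e. So $u$ is bounded on some compact $L\subset A$ with $\lambda(L)>0$. For every $\mu\in\M(L)$, we get $\int G\mu\,d\lambda=\int u\,d\mu<\infty$. Thus $G\mu$ is finite somewhere on $L$, contrary to the hypothesis.
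\end{proof}

\begin{proof}[Proof of Theorem \ref{choquet}]
If (i) holds, then every relatively closed $Q\subset P$ is a $G_\delta$-set of capacity zero, and Theorem \ref{evans} with $D=Q$ yields (iii). Clearly, (iii) implies (ii). By (\ref{gdelta}) and Lemma \ref{converse}, (ii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernels}]
Compact sets are $G_\delta$-sets, so (a) implies (b). By Lemma \ref{converse}, (b) implies (c).

(c)\,$\Rightarrow$\,(a): If $P$ is a $G_\delta$-set with $c^\ast(P)=0$, then (c), applied to its compact subsets, gives $\capa(P)=0$. Theorem \ref{choquet} then provides the measure. The converse follows from (\ref{gdelta}).

(c)\,$\Rightarrow$\,(d): If $\capa(K)>0$, there are $n$ and a compact $K'\subset K\cap V_n$ with $\capa(K')>0$. By (c), we can choose $t>0$ with $C_n/t<c^\ast(K')$. No probability measure $\mu$ on $Y_n$ satisfies $H_n\mu>t$ on $K'$, since otherwise $G((C_n/t)\mu)\ge1$ on $K'$. By Lemma \ref{minimax}, there is a probability measure $\lambda$ on $K'$ with $H_n\lambda\le t$ on $Y_n$. Then $G\lambda\le C_nt$ on $V_n$.

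(d)\,$\Rightarrow$\,(c): Let $\capa(K)>0$, and let $\lambda$ be as in (d). There is an open set $V$, contained in some $V_n$, such that $\lambda(V)>0$ and $G\lambda$ is bounded on $V$. For every $\mu\in\M(X)$,
\[
 \int_VG(1_V\mu)\,d\lambda\le C_n^2\int_VG\lambda\,d\mu<\infty .
\]
So $G(1_V\mu)$ is finite at some point of $K\cap V$, and by (\ref{finite}) so is $G\mu$. Hence $c^\ast(K)>0$.

For the last assertion, let $\nu\in\M(X)$ satisfy $G\nu=\infty$ on $P$. We apply (a) to the $G_\delta$-set $\ov P\cap\{G\nu=\infty\}$, which contains $P$ and in which $P_0$ is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
We verify (d) by standard arguments. Let $\sigma\in\M(K)$, $\sigma\ne0$, have finite energy. By Lusin's theorem, there is a compact $L\subset K$ such that $\sigma(L)>0$ and $G\sigma|_L$ is finite and continuous. Let $\lambda:=1_L\sigma$ and $M:=\sup_LG\lambda<\infty$.

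(A) We may assume that $L$ lies in an open set $U$ on which $C^{-1}d^{-\gamma}\le G\le Cd^{-\gamma}$. For $y\in U$, let $y'$ be a point of $L$ nearest to $y$. Then $d(x,y')\le2d(x,y)$ for all $x\in L$, and hence $G\lambda(y)\le2^\gamma C^2M$.

(B) The functions $G\lambda$ and $G(\sigma-\lambda)$ are lower semicontinuous, and the restriction of their sum to $L$ is finite and continuous. So $G\lambda|_L$ is continuous. By the continuity principle, $G\lambda$ is finite and continuous on $X$.

(C) Here we use Ugaheri's maximum principle (see \cite{kishi-ugaheri}), whose proof is short. Cover $\real^N$ by closed cones $Z_1,\dots,Z_k$ with vertex $0$ such that any two vectors in the same cone form an angle of at most $\pi/3$. Let $y\in\real^N$. If $L\cap(y+Z_l)$ is not empty, let $y_l$ be a point of this set nearest to $y$. Then $|x-y_l|\le|x-y|$ for all $x\in L\cap(y+Z_l)$. Thus $G\lambda(y)\le\sum_lG\lambda(y_l)\le kM$.
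\end{proof}

\section{Appendix: Kernels which are not symmetric}\label{appendix}

We now drop (2) and assume that $G\colon X\times X\to[0,\infty]$ is continuous and satisfies (1). Let $\check G(x,y):=G(y,x)$.

\begin{theorem}\label{regular}
If $G$ and $\check G$ satisfy the continuity principle, then Theorems \ref{evans} and \ref{choquet} remain true, and $G$ has property {\rm(a)} of Theorem \ref{kernels}.
\end{theorem}

\begin{proof}
a) By Lusin's theorem and the argument for (B) above, every $\sigma\in\M(X)$ with $G\sigma<\infty$ $\sigma$-a.e.\ is a countable sum of compactly supported measures having finite continuous potentials. The same holds for $\check G$. In particular,
\begin{equation}\label{test}
 \begin{gathered}
 \text{every set $A$ with $\capa(A)>0$ carries a measure $\sigma\ne0$}\\
 \text{with compact support such that $\check G\sigma$ is finite and continuous.}
 \end{gathered}
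\end{equation}
If $V$ is a relatively compact open neighborhood of $\supp\sigma$, then $\int G(1_V\mu)\,d\sigma=\int_V\check G\sigma\,d\mu<\infty$ for all $\mu\in\M(X)$. By (\ref{finite}), $c^\ast(A)>0$. So $G$ has property (c).

By the arguments of Section \ref{general}, with $H_n:=G|_{Y_n\times Y_n}$, it now suffices to prove Theorem \ref{evans} for compact $X$ and $G\ge1$. The kernels $G$ and $(G+\check G)/2$ define the same energy, so Theorem \ref{capacitable} holds for $G$. In view of Subsection \ref{final}, only Lemma \ref{carried} requires a new proof.

b) Let $\capa^\ast(P)=0$ and $\eta:=\ve/7$. We choose an open set $V\supset P$ with $\capa(V)<\eta$ and compact sets $K_n\uparrow S:=\ov P\cap V$. By Lemma \ref{classical}(a), there are $\mu_n\in\M_\eta(K_n)$ with $G\mu_n>1$ on $K_n$. We may assume that $\mu_n\to\lambda\in\M_\eta(\ov P)$.

The $K_\sigma$-set $Z:=S\cap\{G\lambda\le1/2\}$ has capacity zero. Otherwise some $Z\cap K_m$ would carry a measure $\sigma$ as in (\ref{test}), and we would get
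\[
 \|\sigma\|\le\lim_{n\to\infty}\int\check G\sigma\,d\mu_n=\int G\lambda\,d\sigma\le\|\sigma\|/2 .
\]
With $\rho$ from Lemma \ref{classical}(b), let $\nu:=6\lambda+\rho\in\M_\ve(\ov P)$. Then $P\subset S\subset W:=\{G\nu>3\}$.

The measure $\tau:=1_{X\setminus W}\nu$ satisfies $G\tau\le3$ $\tau$-a.e. So $\tau=\sum_n\tau_n$, where each $G\tau_n$ is finite and continuous. By (\ref{approx}), there are finitely supported $\tau_n'\in\M(P)$ with $\|\tau_n'\|=\|\tau_n\|$ and $G\tau_n'>G\tau_n-2^{-n}$ on $X$. Then $\mu:=1_W\nu+\sum_n\tau_n'$ belongs to $\M_\ve(\ov P\cap W)$, and $G\mu\ge G\nu-1>2$ on $W$.
\end{proof}

Finally, we show that continuity alone is not enough. (For a different failure caused by asymmetry, concerning Evans potentials on harmonic spaces, see \cite{HN-evans}.)

\begin{example}\label{example}
\emph{There are a continuous kernel $G\ge1$ on a compact space, satisfying {\rm(1)} and {\rm(b)}, and a $G_\delta$-set $P$ with $c^\ast(P)=\capa(P)=0$, such that no $\nu\in\M(P)$ satisfies $G\nu=\infty$ on $P$.}

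Let $X:=\{0,1,2\}^{\nat}$, and let $P$ be the $G_\delta$-set of sequences containing the digit $2$ infinitely often. For a finite word $s$, let $|s|$ be its length and $[s]$ the set of sequences beginning with $s$. Let $\lambda_s$ be the distribution of $s$ followed by independent fair digits from $\{0,1\}$. For $n\ge0$, we write $[x]_n:=[x_1\dots x_n]$, and $k_n(x)$ denotes the largest $k\le n$ with $x_k=2$ (or $0$ if there is none). We define
\[
 w_n(x):=\begin{cases}2^{\,n+k_n(x)},&x_{n+1}=2,\\ 1,&x_{n+1}\ne2,\end{cases}
 \qquad G(x,y):=\sum_{n\ge0}w_n(x)1_{[x]_n}(y).
\]
If $x$ and $y$ first differ at place $m$, then $G(x,y)\ge m$, and $G(x,y)$ depends only on $x_1,\dots,x_m$. So $G$ is continuous and satisfies (1).

a) Let $\mu:=\sum_s4^{-|s|}\lambda_s$, a measure of mass $4$. Taking $k:=k_n(x)$ and $s:=x_1\dots x_k$, we see that $\mu([x]_n)\ge4^{-k}2^{k-n}=2^{-n-k}$. Hence $w_n(x)\mu([x]_n)\ge1$ whenever $x_{n+1}=2$. So $G\mu=\infty$ on $P$, and $c^\ast(P)=0$.

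b) Let $K\ne\emptyset$ be compact. For $y\in K$, let $\pi(y):=y$. For $y\notin K$, take the largest $n$ with $[y]_n\cap K\ne\emptyset$, and let $\pi(y)$ be a point of this intersection depending only on $[y]_n$. Then $\pi$ is a Borel mapping. If $x\in K$ and $y\in[x]_m$, then $\pi(y)\in[x]_m$. So $G(x,\pi(y))\ge G(x,y)$ for $x\in K$, and passing to image measures under $\pi$ proves (b). By Lemma \ref{converse}, $\capa(P)=0$.

c) Let $\nu\in\M_1(P)$. Starting with the empty word $s_0$, we construct words $s_1,s_2,\dots$, each ending in $2$ and properly extending its predecessor. Given $s_j$, let $k:=|s_j|\ge j$ and
\[
 a_m:=\nu(\{y\in[s_j]\colon y_i\ne2\text{ for }k<i\le m\}),\qquad m\ge k .
\]
Since $\nu$ is carried by $P$, we have $a_m\downarrow0$. Fix $n\ge k$ with $4^ka_n\le2^{-j}$. For $m\ge k$, the mean of $z\mapsto\nu([z]_m)$ with respect to $\lambda_{s_j}$ equals $2^{k-m}a_m$. Hence there is $z\in[s_j]$, having no digit $2$ after place $k$, such that
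\[
 b_j:=\sum_{m=k}^{n-1}\nu([z]_m)+2^{n+k}\nu([z]_n)\le2\nu([s_j])+2^{-j}\le3 .
\]
Let $s_{j+1}:=z_1\dots z_n2$. Then $\nu([s_{j+1}])\le3\cdot2^{-n}\le3\cdot2^{-j}$, so that $\sum_jb_j<\infty$. The point $x$ extending all $s_j$ lies in $P$, and
\[
 G\nu(x)=\sum\nolimits_{m\ge0}w_m(x)\nu([x]_m)=\sum\nolimits_{j\ge0}b_j<\infty .
\]
\end{example}

\end{document}
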